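\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Self-embeddings of computable trees\\ up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon sorted the infinite computable trees into three types, for which nontrivial self-embeddings can be computed from $0'$, $0'$ and $0''$ respectively. They asked whether these bounds remain optimal when a tree may be replaced by any computable copy. We settle all three cases. The answer is yes for types 2 and 3, even for binary branching trees. It is no for type 1: every such tree has a computable copy with a low nontrivial self-embedding. Every PA degree suffices for the type 1 trees up to isomorphism. The converse holds for the low$_2$ degrees below $0'$ but fails in general.
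\end{abstract}

\section{Introduction}
\label{sec:intro}

This article concerns the difficulty of computing a self-embedding of a computable tree when the presentation of the tree can be chosen freely. Our terminology is that of Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon \cite{bklss}.

\begin{defn}
A \textbf{forest} is a countable partial order in which the elements (or \textbf{nodes}) below any given element form a finite chain. A \textbf{tree} is a forest with a least element, its \textbf{root}. An \textbf{embedding} is an injection $f$ such that $x \preceq y \Leftrightarrow f(x) \preceq f(y)$. A self-embedding is \textbf{nontrivial} if it is not onto. A tree is \textbf{computable} if its domain and its order are, and a \textbf{copy} of $T$ is a tree isomorphic to $T$.
\end{defn}

We write $T(x) = \{ y \mid x \preceq y\}$, and $\hgt(x)$ for the number of nodes strictly below $x$. The node $x$ is \textbf{infinite} if $T(x)$ is. A \textbf{path} is an infinite maximal chain, and it is \textbf{isolated} if one of its nodes lies on no other path. An infinite tree has \textbf{type 1} if it has a maximal infinite node, \textbf{type 2} if it has no such node but has an isolated path, and \textbf{type 3} otherwise.

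For linear orders, the complexity of nontrivial self-embeddings was studied by Downey and Lempp \cite{dl} and by Downey, Jockusch and J.S.~Miller \cite{djm}. The version in which one ranges over all computable copies is the subject of a long-standing conjecture (see Downey, Kastermans and Lempp \cite{dkl}). For trees, the basic result is the following.

\begin{thm}[\cite{bklss}]
\label{thm:known}
A computable tree of type 1 or 2 has a nontrivial self-embedding computable from $0'$. A computable tree of type 3 has one computable from $0''$.
\end{thm}

It is shown in \cite{bklss} that each bound is attained by a suitably presented tree. Up to isomorphism, that paper obtains less. It gives trees of types 1 and 2 whose computable copies have no computable nontrivial self-embedding, and a tree of type 3 such that $0'' \leq_T 0' \oplus f$ for every nontrivial self-embedding $f$ of a computable copy. Its introduction asks whether $0'$ (for types 1 and 2) and $0''$ (for type 3) can be necessary in every computable copy. We know of no later progress on this question. Our main theorem answers it, and shows that the three types behave in three different ways.

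\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every computable type 1 tree has a computable copy with a nontrivial self-embedding which is bounded by a computable function and is computable from a low c.e.~set.
\item There is a computable binary branching type 2 tree such that, in each of its computable copies, a degree computes a nontrivial self-embedding if and only if it computes $0'$.
\item There is a computable binary branching type 3 tree such that, in each of its computable copies, a degree computes a nontrivial self-embedding if and only if it computes $0''$.
\end{enumerate}
\end{thm}

Call a degree $\mathbf{d}$ \textbf{sufficient} for a type if every computable tree of that type has a computable copy with a $\mathbf{d}$-computable nontrivial self-embedding. The sufficient degrees for types 2 and 3 are thus exactly those above $0'$ and $0''$. For type 1, no noncomputable set can be coded into the nontrivial self-embeddings of all copies (Corollary \ref{cor:pa}), and the natural candidate for the class of sufficient degrees is the class of PA degrees. This is correct for degrees of small jump, but not in general.

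\begin{thm}
\label{thm:sufficient}
\leavevmode
\begin{enumerate}
\item Every PA degree is sufficient for type 1.
\item A low$_2$ degree below $0'$ is sufficient for type 1 only if it is PA.
\item Some degree which is not PA is sufficient for type 1.
\end{enumerate}
\end{thm}

The type 1 result of \cite{bklss} quoted above follows from the case $\mathbf{d} = \mathbf{0}$ of our proof of part 2. We do not have a description of all the degrees sufficient for type 1.

Section \ref{sec:forests} proves an effective amalgamation lemma for finite forests. Section \ref{sec:type1} uses it to prove part 1 of Theorem \ref{thm:main}, and also contains the proof of Theorem \ref{thm:sufficient}. Sections \ref{sec:type2} and \ref{sec:type3} prove that the oracles in parts 2 and 3 of Theorem \ref{thm:main} are necessary. (That they suffice is Theorem \ref{thm:known}.) These two sections do not depend on Sections \ref{sec:forests} and \ref{sec:type1}.

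For computability theory we refer to Soare \cite{soare}. We write $K$ for the halting set, $X[n]$ for $\{m \in X \mid m<n\}$, and $\varphi_e$ and $\Phi_e$ for the $e$-th partial computable function and Turing functional. A function $g$ \textbf{dominates} $h$ if $g(n) > h(n)$ for almost all $n$. A degree is \textbf{PA} if it computes a $\{0,1\}$-valued function $g$ with $g(m) \neq \varphi_m(m)$ whenever $\varphi_m(m)$ converges. We use three standard facts (see Jockusch and Soare \cite{js} and \cite{soare}). A PA degree computes a member of every nonempty computably bounded $\Pi^0_1$ class. Every such class has a member which does not compute a given noncomputable set. The only c.e.~PA degree is $0'$.

\section{Extensions of finite forests}
\label{sec:forests}

By Kruskal's Theorem \cite{kruskal}, the finite forests with nodes labelled from a fixed finite set are well-quasi-ordered by label-preserving embeddings. A class of such forests is \textbf{hereditary} if it is closed downward under embeddability. An \textbf{ideal} is a nonempty hereditary class in which any two members embed into a third. We need the usual consequences of well-quasi-ordering (see \cite{pouzet}):
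\begin{itemize}
\item there is no infinite strictly decreasing sequence of hereditary classes;
\item each hereditary class is defined by finitely many forbidden substructures, and so is decidable;
\item each nonempty hereditary class is a finite union of ideals.
\end{itemize}

Fix a nonempty hereditary class $\I$ of unlabelled finite forests. For $A \in \I$, let $\Ext(A)$ consist of the members of $\I$ which contain $A$ as a subforest. A map is \textbf{over} $A$ if it fixes $A$ pointwise. Two members of $\Ext(A)$ are \textbf{compatible over} $A$ if both embed over $A$ into one member of $\Ext(A)$. Compatibility is decidable, because that member can be cut down to the union of the two images.

\begin{lem}
\label{lem:amalg}
There is an algorithm which, given $A \in \I$, produces a finite list $\E(A)$ of members of $\Ext(A)$ with the following properties.
\begin{enumerate}
\item[(a)] Each $C \in \Ext(A)$ is compatible over $A$ with some $E \in \E(A)$.
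\item[(b)] If $C \in \Ext(A)$ is compatible over $A$ with $E \in \E(A)$, then $C$ is compatible over $A$ with every member of $\Ext(E)$.
\end{enumerate}
\end{lem}

Property (b) is a form of the weak amalgamation property of Ivanov \cite{ivanov} and of Kechris and Rosendal \cite{kr}. Obtaining such properties from maximal ideals is a classical idea in the theory of relations, associated with Pouzet. The point here is that the list can be computed from $A$. Carter \cite{carter} has proved related decidability results for the joint embedding of finite trees.

We first cut the extensions of $A$ into a bounded number of parts. A \textbf{piece} is a finite forest together with a downward closed chain, called its \textbf{spine}. Either may be empty. We regard pieces as forests with two labels. Given a finite forest $M$ and disjoint pieces $P_m$ for $m \in M$, let $M[P_m]$ be the following forest on their union. Each $P_m$ keeps its order, and for $x \in P_m$ and $y \in P_{m'}$ with $m \neq m'$,
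\[
x \prec y \iff m \prec m' \text{ and } x \text{ is on the spine of } P_m.
\]

\begin{lem}
\label{lem:decomp}
If $A \subseteq B$ are finite forests, then $B = M[P_m]$ for some forest $M \supseteq A$ with $|M| \leq 4^{|A|} + 2|A| + 1$, where for each $a \in A$ the piece $P_a$ is $\{a\}$ with spine $\{a\}$.
\end{lem}

\begin{proof}
Let $L$ be the downward closure of $A$ in $B$. For $x \in B$, let $x^-$ be the greatest element of $L$ with $x^- \preceq x$, if there is one. For $x \in L \setminus A$, let $\tau(x)$ be the pair of sets $(\{a \in A \mid a \prec x\}, \{a \in A \mid x \prec a\})$. Partition $B$ into the nonempty sets among the following:
\begin{itemize}
\item $\{a\}$ and $\{x \neq a \mid x^- = a\}$, for each $a \in A$;
\item $\{x \mid x^- \text{ is undefined}\}$;
\item $\{x \mid x^- \in L \setminus A \text{ and } \tau(x^-) = \tau\}$, for each pair $\tau$.
\end{itemize}
The spine of a part is its intersection with $L$. This is a chain, since nodes with the same value of $\tau$ lie below a common element of $A$.

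Suppose $x \prec y$, where $x \in P$ and $y \in P'$ lie in different parts. If $x \notin L$, then $y \notin L$, and $x^-$ and $y^-$ are equal or both undefined, which gives $P = P'$. So $x$ is on the spine of $P$ and $x \preceq y^-$. Let $x'$ be any node on the spine of $P$ and let $y' \in P'$. We claim that $x' \preceq (y')^-$. If $x$ or $y^-$ is in $A$, this is immediate from the definition of the parts. Otherwise, any element of $A$ above $y^-$ is above both $x'$ and $(y')^-$, so these two nodes are comparable. If $(y')^- \preceq x'$, then this inequality and $x \preceq y^-$ force $\tau(x) = \tau(y^-)$, contrary to $P \neq P'$. This proves the claim.

Now form $M$ by choosing one node from each part, taking it from the spine when the spine is nonempty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amalg}]
Let $r$ bound the sizes of the forbidden forests which define $\I$. The \textbf{profile} of a piece is the set of isomorphism types of the pieces of size at most $r$ which embed into it. There are finitely many profiles. For each profile $\Sigma$, write the hereditary class of pieces whose profile is contained in $\Sigma$ as a finite union of ideals. Let $\J$ be the finite collection of all the ideals used. It does not depend on $A$, so we may build into the algorithm a list of forbidden pieces for each member of $\J$.

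A \textbf{scheme} over $A$ consists of a forest $M \supseteq A$ obeying the size bound of Lemma \ref{lem:decomp} and an ideal $J_m \in \J$ for each $m \in M \setminus A$. Its \textbf{class} consists of the forests isomorphic over $A$ to some $M[Q_m]$, where $Q_m \in J_m$ for $m \notin A$ and $Q_a = \{a\}$ with spine $\{a\}$ for $a \in A$. Up to isomorphism there are finitely many schemes over $A$. Since the $J_m$ are ideals, the class of a scheme is closed downward and directed with respect to embeddings over $A$.

Each $B \in \Ext(A)$ belongs to the class of a scheme whose class is contained in $\Ext(A)$. Indeed, write $B = M[P_m]$ by Lemma \ref{lem:decomp}. For $m \notin A$, choose $J_m \in \J$ which contains $P_m$ and whose members have profiles contained in that of $P_m$. If $Q_m \in J_m$, then any subforest of $M[Q_m]$ of size at most $r$ embeds, piece by piece, into $B$. Hence $M[Q_m] \in \I$.

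Both $\Ext(A)$ and the class of a scheme are defined, among finite forests, by monadic second order sentences with constants for the nodes of $A$, and we can compute these sentences. For a scheme, the sentence says that there are sets $Q_m$ with spines which partition the forest, are ordered as $M$ prescribes, and omit the forbidden pieces of the $J_m$. The finite forests are, up to isomorphism, the finite subsets of $(2^{<\om}, \subseteq)$. The weak monadic second order theory of this structure is decidable, by Doner \cite{doner} and Thatcher and Wright \cite{tw}. So all inclusions between the classes under discussion are decidable.

We can therefore list, without repetition, the classes $p_1, \ldots, p_n$ which are maximal among the classes of schemes contained in $\Ext(A)$. Their union is $\Ext(A)$. Since $p_i$ is directed and the other classes are closed downward, $p_i$ has a member $E_i$ which lies in no other $p_l$. We find such members by searching, and let $\E(A)$ be the list $E_1, \ldots, E_n$.

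Property (a) holds because each $p_i$ is directed. For (b), note that if $E_i$ embeds over $A$ into $E' \in \Ext(A)$, then any $p_l$ containing $E'$ contains $E_i$, so $E' \in p_i$. In particular $\Ext(E_i) \subseteq p_i$, and every $C$ compatible with $E_i$ over $A$ lies in $p_i$. Now use directedness again.
\end{proof}

\section{Type 1 trees}
\label{sec:type1}

A type 1 tree has a node with infinitely many successors, none of which is infinite. We first show that the forest above such a node can be presented again so that it has a simple self-embedding. We then show that PA degrees cannot be dispensed with among the low$_2$ degrees below $0'$. Part 1 of Theorem \ref{thm:main} is the case $Y = \emptyset$ of the following result.

\begin{thm}
\label{thm:type1}
Let $T$ be a computable type 1 tree and let $Y$ be a low c.e.~set. There are a computable copy $S$ of $T$, a nontrivial self-embedding $f$ of $S$ and a c.e.~set $Q$ such that $f$ is bounded by a computable function, $f \leq_T Q$, and $Q \oplus Y$ is low.
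\end{thm}

Let $n$ be a maximal infinite node of $T$. The forest $T(n) \setminus \{n\}$ has infinitely many connected components, all finite. Remove finitely many components so that the class $\I$ of finite forests which embed into the remainder is minimal under inclusion, and call the remainder $W$. Then
\begin{equation}
\label{eq:tail}
\text{each member of $\I$ embeds into $W \setminus Z$, for every finite set $Z$.}
\end{equation}
In particular, $\I$ is closed under disjoint unions. The set $W$ is computable, and each node outside $W$ is either below all of $W$ or incomparable with all of $W$. So it is enough to build a computable copy of $W$ with a suitable self-embedding. We then substitute the copy for $W$ and extend the self-embedding by the identity. We assume that $W$ has domain $\om$.

The copy will be a disjoint union of finite forests $B_0, B_1, \ldots$ in $\I$, called \textbf{blocks}, and $f$ will embed $B_j$ into $B_{j+1}$. Each block is matched with a part of $W$ and has to grow when that part grows. We may also enlarge a block ourselves and use (\ref{eq:tail}) to find it a new match, in the manner of \cite{lmms} and \cite{miller}. The difficulty is that when a node enters $B_j$, the later growth of $B_j$ and $B_{j+1}$ may make any given image for it unusable. Lemma \ref{lem:amalg} lets us prepare finitely many images at once, one of which must survive.

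Let $A_{j,0} \subsetneq A_{j,1} \subsetneq \cdots$ be the distinct values which $B_j$ has at the ends of stages. We call them its \textbf{versions}. A \textbf{thread} of block $j$ is a sequence $(E_0, \ldots, E_m)$ such that $E_t \in \E(A_{j,t})$ for $t \leq m$, and $E_{t+1}$ is compatible with $E_t$ over $A_{j,t}$ for $t<m$. Applying Lemma \ref{lem:amalg}(a) backward, we see that every member of $\E(A_{j,m})$ is the last entry of a thread. Order the threads of each length lexicographically. The \textbf{current thread} of the block is the least thread of the greatest length available.

When a thread first becomes available, we give it an unused code larger than the current stage. We enumerate this code into $Q$ if the thread ever precedes the initial segment, of the same length, of the current thread of its block.

\medskip
\textit{Construction.} At stage $s$, strategies $N_0, \ldots, N_{s-1}$ (described below) may ask that certain blocks be \textbf{protected}. Then the blocks $j = 0, \ldots, s$ take turns in this order. A block is empty before its first turn. After each turn we have an isomorphism $g_j$ from $B_j$ onto a finite set $Z_j \subseteq W$. Write $Z_{<j} = Z_0 \cup \cdots \cup Z_{j-1}$. The turn of block $j$ has four steps.

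\textit{Step 1.} If the block is to be protected at this stage and $(E_0, \ldots, E_m)$ is its current thread, enlarge $B_j = A_{j,m}$ to a copy of $E_m$ over $A_{j,m}$.

\textit{Step 2.} If $j>0$, consider in order of length the threads $\theta = (E_0, \ldots, E_m)$ of block $j-1$ which have not yet been considered. For each, enlarge $B_j$ within $\I$ and fix an embedding $e_\theta : E_m \to B_j$. If $m>0$, we require that $e_\theta$ agree on $A_{j-1,m-1}$ with $e_{\theta'}$, where $\theta' = (E_0, \ldots, E_{m-1})$. For $m=0$ this is possible because $\I$ is closed under disjoint unions. For $m>0$, identify $E_{m-1}$ with its image in $B_j$ under $e_{\theta'}$. By Lemma \ref{lem:amalg}(b), $E_m$ is compatible with $B_j$ over $A_{j-1,m-1}$, which is what is needed.

\textit{Step 3.} If this is the first turn of the block, or $B_j$ grew in Step 1 or 2, or $Z_j$ meets $Z_{<j}$, use (\ref{eq:tail}) to choose a new embedding $g_j : B_j \to W$ whose range $Z_j$ is disjoint from $Z_{<j}$.

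\textit{Step 4.} Add to $Z_j$ every $y \leq s$ outside $Z_{<j}$ which equals $j$ or is comparable with a member of $Z_j$. Enlarge $B_j$ and $g_j$ so that $g_j$ remains an isomorphism. Finally, update the versions, the threads and $Q$.

\medskip
The strategy $N_k$ tries to preserve $\Phi_k^{Q \oplus Y}(k)$, using Robinson's method for low c.e.~sets (see \cite[Chapter XI]{soare}). It enumerates a set $V$ of binary strings. As $Y$ is low, the statement ``$V$ contains an initial segment of $Y$'' has a convergent computable approximation, uniformly in an index for $V$. By the Recursion Theorem we may consult this approximation during the construction.

The strategy is either \emph{waiting} or \emph{satisfied}, and begins by waiting. Whenever a block $j<k$ acquires a new version, $N_k$ is \emph{reset}: it returns to waiting and starts a new set $V$. Suppose that at stage $s$ it is waiting and $\Phi_{k,s}^{Q_s \oplus Y_s}(k)$ converges with use $u \leq s$. It puts the first $u$ bits of $Y_s$ into $V$ and searches for $t \geq s$ such that either $Y_t[u] \neq Y_s[u]$ or the approximation answers yes at $t$. This search must end. If $Y_t[u] \neq Y_s[u]$, the strategy keeps waiting. Otherwise it becomes satisfied and asks for the protection of the blocks $j$ with $k \leq j < s$. It returns to waiting if $Y[u]$ later changes.

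\begin{lem}
\label{lem:settle}
Each strategy changes its status finitely often, and each of $B_j$, $g_j$ and $Z_j$ reaches a limit. The final sets $Z_j$ are unions of components and partition $W$.
\end{lem}

\begin{proof}
Assume inductively that the blocks below $j$ have settled, and that $Z_{<j}$ is a union of components containing $0, \ldots, j-1$. Then each $N_k$ with $k \leq j$ is reset finitely often. Suppose it nevertheless becomes satisfied infinitely often. Each string in its final set $V$ is then discarded through a change in $Y$, so $V$ contains no initial segment of $Y$. Yet the approximation answers yes infinitely often, a contradiction.

Hence block $j$ is protected finitely often. Block $j-1$ has finitely many threads, so $B_j$ eventually stops growing in Steps 1 and 2. Once this has happened and $Z_{<j}$ has settled, Step 3 chooses at most one more embedding. From then on, $Z_j$ grows within the finitely many components which meet $Z_j \cup \{j\}$. So it settles. By Step 4 it is then a union of components disjoint from $Z_{<j}$, and $j \in Z_{<j} \cup Z_j$.
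\end{proof}

The disjoint union of the blocks is therefore a computable copy of $W$. Let $\theta_j$ be the final current thread of block $j$, and let $f$ agree with $e_{\theta_j}$ on $B_j$. Then $f$ is a self-embedding. It omits $B_0$, which is nonempty because $0 \in Z_0$.

\begin{lem}
The map $f$ is bounded by a computable function and is computable from $Q$.
\end{lem}

\begin{proof}
Suppose $x$ enters block $j$ at stage $s$, in the version $A_{j,t}$. By Step 2, $f(x) = e_\theta(x)$, where $\theta$ is the initial segment of $\theta_j$ of length $t+1$. The finitely many threads of this length all have their embeddings by the end of stage $s+1$. This gives the bound.

Initial segments of threads are threads. So when the current thread changes, its initial segment of length $t+1$ can only move up in the lexicographic order. Hence $\theta$ is the least thread of block $j$ of length $t+1$ whose code is not in $Q$.
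\end{proof}

\begin{lem}
The set $Q \oplus Y$ is low.
\end{lem}

\begin{proof}
Suppose block $j$ is protected when its current thread is $\theta = (E_0, \ldots, E_m)$. If the version $A_{j,m+1}$ appears, it contains a copy of $E_m$ over $A_{j,m}$. Every member of $\E(A_{j,m+1})$ is then compatible with $E_m$ over $A_{j,m}$. So the first $m+1$ entries of any longer thread can be replaced by $\theta$. As $\theta$ is the least thread of its length, all later current threads extend $\theta$. Thus no thread of block $j$ which is already available enters $Q$ after the protection.

Suppose $N_k$ becomes satisfied at stage $s$, with use $u$, and stays satisfied. Then $Y[u]$ does not change. The blocks below $k$ do not change, the other existing blocks are protected, and new threads have codes above $u$. So $Q[u]$ does not change either, and $\Phi_k^{Q \oplus Y}(k)$ converges. Conversely, if this computation converges, then $N_k$ cannot wait forever. By Lemma \ref{lem:settle}, the status of $N_k$ is therefore a convergent approximation to the jump of $Q \oplus Y$ at $k$.
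\end{proof}

This proves Theorem \ref{thm:type1}. Its first two consequences are parts 1 and 3 of Theorem \ref{thm:sufficient}.

\begin{cor}
\label{cor:pa}
Every computable type 1 tree has a computable copy $S$ such that every PA degree computes a nontrivial self-embedding of $S$, and no noncomputable set is computable from all nontrivial self-embeddings of $S$.
\end{cor}

\begin{proof}
Take $S$ and $f$ from Theorem \ref{thm:type1}, a computable bound $h$ for $f$, and a node $x$ outside the range of $f$. The self-embeddings of $S$ which are bounded by $h$ and omit $x$ form a nonempty computably bounded $\Pi^0_1$ class.
\end{proof}

\begin{cor}
There is a degree which is sufficient for type 1 and is not PA.
\end{cor}

\begin{proof}
List the computable type 1 trees (noneffectively). Repeated use of Theorem \ref{thm:type1} gives low c.e.~sets $Y_0 \leq_T Y_1 \leq_T \cdots$ such that $Y_n$ computes a nontrivial self-embedding of a computable copy of the $n$-th tree. None of these sets has PA degree. We build a set $G$ which is not of PA degree and whose $n$-th column differs finitely from $Y_n$ for every $n$, by the usual coinfinite extension argument.

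Before step $e$, the first $e$ columns and finitely many other values of $G$ are fixed. If fixing finitely many more values makes some $\Phi_e^G(m)$ converge either to a value outside $\{0,1\}$ or to $\varphi_m(m)$, do so. If not, there is an $m$ for which no such extension makes $\Phi_e^G(m)$ converge. Otherwise, by searching for extensions, the join of the first $e$ columns would have PA degree. In either case $\Phi_e^G$ cannot witness that $G$ has PA degree. End the step by copying $Y_e$ into the free positions of column $e$.
\end{proof}

We turn to part 2 of Theorem \ref{thm:sufficient}.

\begin{thm}
\label{thm:low2}
Suppose that $X \leq_T 0'$, that $X'' \leq_T 0''$, and that $X$ does not have PA degree. There is a computable type 1 tree of height 5, no computable copy of which has an $X$-computable nontrivial self-embedding.
\end{thm}

We borrow from \cite{bklss} the device of a small subtree which can grow in two incompatible ways. A self-embedding has to predict which way is taken. We keep many such choices open at once and settle the $m$-th according to $\varphi_m(m)$. Since $X$ is not PA, one of its predictions must fail.

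A \textbf{cell} with \textbf{tag} $t \in \om$ is a finite tree consisting of a chain $c \prec c_1 \prec c_2 \prec c_3$, together with $t$ further leaves which are successors of $c$, and with additional leaves determined by its \textbf{state}:
\begin{center}
\begin{tabular}{cl}
state & additional leaves \\ \hline
$\bot$ & none \\
$0$ & one successor of $c_1$ \\
$1$ & one successor of $c_2$ \\
$*$ & two successors of $c_2$
\end{tabular}
\end{center}
Order the states by $\bot < 0$ and $\bot < 1 < *$. An embedding between cells must send $c, c_1, c_2$ to the corresponding nodes. It follows that one cell embeds into another if and only if neither the tag nor the state decreases, that is, $t \leq t'$ and $q \leq q'$ for the respective tags and states.

Our tree $T$ consists of a root with finite trees $T_0, T_1, \ldots$ above it, and each $T_i$ consists of a root with finitely many cells above it. Initially $T_i$ is the tree $T_i^0$ which has $i+1$ cells, all of tag $0$ and state $*$. Cells added later have distinct positive tags and never enter state $*$. By considering heights, an embedding between trees of this shape sends root to root and maps cells into cells injectively.

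Likewise, a self-embedding of $T$ embeds each $T_i$ into some $T_{\pi(i)}$, where $\pi$ is injective. Counting cells in state $*$ gives $\pi(i) \geq i$. If the self-embedding is nontrivial, then $\pi(i) > i$ for some $i$, and so
\begin{equation}
\label{eq:orbit}
i < \pi(i) < \pi^2(i) < \cdots.
\end{equation}

The hypothesis on the jump is used through the following known fact (compare Jockusch \cite{jockusch}).

\begin{lem}
There is a uniformly $0'$-computable sequence $f_0, f_1, \ldots$ which lists exactly the total $X$-computable functions.
\end{lem}

\begin{proof}
The set $\{e \mid \Phi_e^X \text{ is total}\}$ is $\Sigma^0_3$. So there are uniformly c.e.~sets $V_{e,w}$ such that $\Phi_e^X$ is total if and only if some $V_{e,w}$ is infinite. Using $0'$, find the least $t \geq x$ such that $V_{e,w}$ gains no element after stage $t$ or $\Phi_e^X(x)$ halts within $t$ steps. Let $f_{\la e,w \ra}(x)$ be $0$ if the former holds and $\Phi_e^X(x)$ otherwise. This function is $\Phi_e^X$ if $V_{e,w}$ is infinite, and is eventually $0$ if not.
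\end{proof}

In particular, some $0'$-computable function $D$ dominates every $X$-computable function.

Let $S_e$ be the $e$-th partial computable binary relation on $\om$. Let $S_{e,s}$ be its restriction to the longest initial segment of $\{0, \ldots, s\}$ on which it is fully defined by stage $s$. We may assume that every computable copy of $T$ is some $S_e$. The \textbf{index} of a node $a$ at stage $s$ is the largest $i$, if any, such that $T_i^0$ embeds into $S_{e,s}(a)$. It does not decrease with $s$. If $S_e \cong T$ and $\hgt(a)=1$, it converges to the unique $i$ with $S_e(a) \cong T_i$.

Assign computably to each $k \in \om$ a pair $(e,d)$, using each pair infinitely often. Requirement $k$ works against the possibility that $S_e \cong T$ and $f_d$ is a nontrivial self-embedding of $S_e$. Its \textbf{witness} is the least tuple, if there is one, of distinct nodes
\[
a_1, b_1, \ldots, a_N, b_N \qquad (N = 3^k)
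\]
of $S_{e,D(k)}$ such that $f_d(a_j) = b_j$ for all $j$, and such that at stage $D(k)$ each of these nodes has a node strictly below it and has index at least $k$. The witness, or the fact that there is none, is computable from $0'$ uniformly in $k$. Fix a convergent computable approximation to it.

For the same pair $(e,d)$, define the \textbf{prediction} $\gamma(y)$ to be the first $v \in \{0,1\}$ for which we find that the cell of tag $0$ and state $v$ embeds into $S_e(f_d(y))$. The function $\gamma$ is partial $X$-computable. Since $f_d$ is total, $0'$ can uniformly decide whether $\gamma(y)$ is defined and find its value. Fix a computable approximation $\gamma_s(y) \in \{0,1,\uparrow\}$ which converges to $\gamma(y)$, or to $\uparrow$ if $\gamma(y)$ is undefined.

\medskip
\textit{Construction.} At stage $s$ we create $T_s$ and attend to each $T_i$ with $i<s$. A \textbf{claim} on $T_i$ consists of a requirement $k \leq i$, a position in its approximate witness, and the node in that position, provided that this node has index $i$ at stage $s$. The \textbf{holder} of $T_i$ is the first claim on it, in order of requirement and then of position. Whenever the holder changes (this includes appearing or disappearing), we put all cells of $T_i$ in state $\bot$ into state $0$ and abandon any procedure running on $T_i$. If the new holder is one of the nodes $a_j$, call it $a$ and start the following procedure. Otherwise we leave $T_i$ alone.

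The procedure keeps a list $y_0, \ldots, y_{n-1}$ of roots of cells in $S_e(a)$, initially empty. It acts only at a \textbf{match}, which is a stage $s$ at which $S_{e,s}(a)$ is isomorphic to the current $T_i$. At a match it performs the first of these actions which applies.
\begin{enumerate}
\item If for some $m<n$ the cell at $y_m$ has state $\bot$ and $\varphi_{m,s}(m) = v \in \{0,1\}$, take the least such $m$ and put the cell of $T_i$ with the same tag into state $1-v$.
\item If for every $m<n$ we have $\gamma_s(y_m) \in \{0,1\}$ and the state at $y_m$ is either $\bot$ or $\gamma_s(y_m)$, add to $T_i$ a cell with state $\bot$ and a new positive tag. At the next match, append to the list the root $y_n$ of the new cell of $S_{e,s}(a)$.
\end{enumerate}

We check the effect of these actions on $S_e$. The inclusion between the structures $S_{e,s}(a)$ at two consecutive matches maps cells into cells injectively, and it does not decrease tags or states. The number of cells in state $*$ is constant, so no cell enters that state. After action 1, the number of cells and the sum of their tags are unchanged. So every tag is unchanged, the cell at $y_m$ gets state $1-v$, and the other cells keep their states. After action 2, there is exactly one new cell, and the number of cells not in state $\bot$ is unchanged. So the old cells keep their states and the new one has state $\bot$. Thus at every match the state at $y_m$ is $1 - \varphi_m(m)$ if action 1 has been taken for $m$, and is $\bot$ otherwise.

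\begin{lem}
Each $T_i$ is finite.
\end{lem}

\begin{proof}
The witnesses of the requirements $k \leq i$ converge, and indices do not decrease. So the holder of $T_i$ changes finitely often. Suppose that a final procedure acts infinitely often. Action 1 occurs at most once for each $m$, so action 2 occurs infinitely often and $y_0, y_1, \ldots$ is an infinite computable sequence. The condition in action 2 shows that each $\gamma(y_m)$ is defined. If $\varphi_m(m) = v \in \{0,1\}$, then the cell at $y_m$ eventually has state $1-v$, and the same condition gives $\gamma(y_m) = 1-v$. Hence $m \mapsto \gamma(y_m)$ shows that $X$ has PA degree, a contradiction.
\end{proof}

So $T$ is a computable type 1 tree of height 5.

\begin{lem}
If $S_e \cong T$, then $f_d$ is not a nontrivial self-embedding of $S_e$.
\end{lem}

\begin{proof}
Suppose it is. By (\ref{eq:orbit}), for every $k$ some $S_{e,t}$ contains a tuple with the properties required of a witness for $k$. The least such $t$ is an $X$-computable function of $k$, and so is dominated by $D$. Hence some requirement $k$ assigned to $(e,d)$ has a witness. Its nodes have height 1, so their limiting indices are distinct, and all are at least $k$.

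At any stage, the requirements below $k$ make at most $\sum_{l<k} 2 \cdot 3^l = 3^k - 1$ claims. So among the $3^k$ pairs in the witness there is a pair $(a,b)$ such that the claims of $k$ through $a$ and $b$ are the final holders of the corresponding trees $T_i$ and $T_{i'}$. In particular $T_{i'}$, and therefore $S_e(b)$, has no cell in state $\bot$.

Since $S_e(a) \cong T_i$, almost every stage is a match for the final procedure on $T_i$. Let $y_0, \ldots, y_{n-1}$ be its final list. The map $f_d$ embeds the cell at $y_m$ into a cell of $S_e(b)$, whose state is $0$, $1$ or $*$. So $\gamma(y_m)$ is defined, and it equals the state at $y_m$ unless that state is $\bot$. The condition in action 2 therefore holds at all large stages, and the procedure acts again. This is a contradiction.
\end{proof}

This proves Theorem \ref{thm:low2}, and with it Theorem \ref{thm:sufficient}.

\section{Type 2 trees}
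\label{sec:type2}

In this section and the next, we construct infinite c.e.~subsets of $2^{<\om}$ which are closed under initial segments. As noted in \cite{bklss}, listing such a set without repetition turns it into a computable binary branching tree with a computable successor relation. Fix an enumeration of $K$ with $K_s \subseteq \{0, \ldots, s-1\}$. Let $c_s(k)$ be the least $t$ with $K_t[k] = K_s[k]$, and let $c(k) = \lim_s c_s(k)$. Any function which dominates $c$ computes $K$.

\begin{thm}
\label{thm:type2}
There is a computable binary branching type 2 tree $T$ with exactly one path such that, in every computable copy of $T$, the path computes $0'$ and so does every nontrivial self-embedding.
\end{thm}

In a computable copy, the height of the meet of two nodes can be approximated from below, so the approximation passes any given level only once. We move the branching levels of the path downward until they avoid the meets of all pairs with small codes. This adapts the diagonalization against limitwise monotonic functions of Khoussainov, Nies and Shore \cite{kns}.

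Let $R_e$ be the $e$-th c.e.~binary relation. For $x = \la u,v \ra$, let $\mu_s(e,x)$ be the number of $w$ such that $(w,u)$ and $(w,v)$ are in $R_{e,s}$. This is nondecreasing in $s$. If $R_e$ is the order of a tree containing $u$ and $v$, it converges to $\hgt(u \wedge v) + 1$, where $u \wedge v$ is the meet.

We use movable markers $b_0, b_1, \ldots$, and put $b_{-1} = -1$. To \emph{reset} $b_k$ at stage $s$ is to set
\[
b_k = b_{k-1} + (k+1)(c_s(k)+1) + 2.
\]
At stage $0$, reset all the markers in order. At stage $s+1$, look for the least $k \leq s$ such that
\begin{enumerate}
\item[(i)] $k \in K_{s+1} \setminus K_s$, or
\item[(ii)] $\mu_s(e,x) = b_k + 1$ for some $e \leq k$ and $x \leq c_s(k)$.
\end{enumerate}
If there is such a $k$, decrease $b_k$ by one and reset all later markers in order.

\begin{lem}
\label{lem:markers}
The markers are strictly increasing at every stage, and each reaches a limit. In the limit, $\lim_s \mu_s(e,x) \neq b_k + 1$ whenever $e \leq k$ and $x \leq c(k)$.
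\end{lem}

\begin{proof}
Any change in $b_{k-1}$ or in $c_s(k)$ causes $b_k$ to be reset. Between resets, $b_k$ is decreased at most once through (i). It is decreased at most once for each pair $(e,x)$ in (ii), since afterward $\mu_s(e,x) > b_k + 1$. So it is decreased at most $(k+1)(c_s(k)+1) + 1$ times, and it stays above $b_{k-1}$. By induction every marker settles, and then (ii) fails for it at all large stages.
\end{proof}

Let $\beta_s \in 2^\om$ have its ones exactly at the positions of the markers at stage $s$, and let $\beta = \lim_s \beta_s$. When $b_k$ is decreased, the first bit to change goes from $0$ to $1$. So the sequences $\beta_s$ are lexicographically nondecreasing, and none exceeds $\beta$. Let $T$ contain the initial segments of $\beta_s$ of length at most $s$, for every $s$, and also $\rho * 0$ whenever $\rho * 1$ is one of these segments. From now on, $b_k$ denotes the final position of the marker.

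\begin{lem}
\label{lem:shape}
The infinite nodes of $T$ are the initial segments of $\beta$. Such a node has two successors if and only if its length is some $b_k$.
\end{lem}

\begin{proof}
The first statement holds because $\beta_s$ converges to $\beta$. Let $\rho \subset \beta$. If $\rho * 1 \subset \beta$, then both successors of $\rho$ are in $T$. Conversely, if $\rho * 1 \in T$, then $\rho * 1 \subset \beta_s$ for some $s$. Since $\beta_s$ does not exceed $\beta$, we get $\rho * 1 \subset \beta$.
\end{proof}

Thus $T$ has type 2 and has a single path. Let $S$ be a computable copy of $T$, with order $R_e$ and path $P$.

\begin{lem}
The path $P$ computes $K$.
\end{lem}

\begin{proof}
Let $u_0$ be the root of $S$. Given $u_n \in P$, use $P$ to search for incomparable nodes $u_{n+1}$ and $v_{n+1}$ above $u_n$ with $u_{n+1} \in P$. They exist by Lemma \ref{lem:shape}. Their meet $m_n$ is a node of $P$ with two successors, and $u_n \preceq m_n \prec u_{n+1}$. So $m_0 \prec m_1 \prec \cdots$, and $\hgt(m_n) = b_k$ for some $k \geq n$. Put $x_n = \la u_{n+1}, v_{n+1} \ra$. Then $\lim_s \mu_s(e,x_n) = b_k + 1$. For $n \geq e$, Lemma \ref{lem:markers} gives $x_n > c(k) \geq c(n)$. So $P$ computes a function which dominates $c$.
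\end{proof}

\begin{lem}
Every nontrivial self-embedding $f$ of $S$ computes $P$.
\end{lem}

\begin{proof}
The argument is the one used in \cite{bklss}. Infinite nodes are sent to infinite nodes, and heights do not decrease, so $x \preceq f(x) \in P$ for all $x \in P$. If $f$ fixed $P$ pointwise, it would map each of the finite sets $S \setminus S(x)$ with $x \in P$ into itself, and so would be onto. Hence $x \prec f(x)$ for some $x \in P$, and the nodes $f^n(x)$ are cofinal in $P$. To decide whether $y \in P$, search for an $n$ such that $y$ is below $f^n(x)$ or incomparable with it.
\end{proof}

This proves Theorem \ref{thm:type2}.

\section{Type 3 trees}
\label{sec:type3}

For type 3 we can handle all low copies, and not just the computable ones.

\begin{thm}
\label{thm:type3}
There is a computable binary branching type 3 tree $T$ such that every nontrivial self-embedding of every low copy of $T$ computes $0''$.
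\end{thm}

As in \cite{bklss}, we make the levels at which paths split very sparse, and iterate a self-embedding to reach nodes of great height. In that paper $0'$ is then needed to read off the heights in an arbitrary copy. The new observation is that if the heights outgrow every $0'$-computable function, then so do the nodes themselves, viewed as natural numbers. The self-embedding can therefore compute $0'$ unaided.

Let $r(n)$ be the least $t$ such that every convergent computation $\Phi_e^K(x)$ with $e,x \leq n$ halts in fewer than $t$ steps with output less than $t$. Then $r$ dominates every total $K$-computable function, and $0'' \leq_T g \oplus K$ for every $g$ which dominates $r$. Moreover $r$ has a nondecreasing $K$-computable approximation $r_s$.

\begin{lem}
There is a $\Pi^0_2$ set $Z = \{z_0 < z_1 < \cdots\}$ with $z_n \geq r(n)$ for all $n$.
\end{lem}

\begin{proof}
We enumerate the complement of $Z$ relative to $K$. At stage $s$, find the least $n \leq s$, if any, for which the current $z_n$ is less than $r_s(n)$, and remove this element from $Z$. The current values $z_n$ never decrease, so each $n$ acts finitely often. Hence each $z_n$ settles, at a value which is at least $r(n)$.
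\end{proof}

Choose uniformly c.e.~sets $V_n$ such that $V_n$ is infinite if and only if $n \in Z$, and let
\[
T = \{ \sigma \in 2^{<\om} \mid |V_n| \geq |\sigma| \text{ for every } n \text{ with } \sigma(n) = 1 \}.
\]
This set is c.e.~and closed under initial segments. A string is an infinite node of $T$ if and only if all of its ones are at positions in $Z$. Since $Z$ is infinite, $T$ has type 3. The meet of two incomparable infinite nodes has its height in $Z$.

The next lemma is essentially from \cite{bklss}. We include a proof.

\begin{lem}
\label{lem:iterate}
If $f$ is a nontrivial self-embedding of a finitely branching tree, then $x \prec f^k(x)$ for some node $x$ and some $k \geq 1$.
\end{lem}

\begin{proof}
Call $y$ \emph{raised} if $\hgt(f(y)) > \hgt(y)$. Some node $y_0$ is raised, since otherwise $f$ permutes each level. For $y$ on the level of $y_0$, let $\pi(y)$ be the node on that level with $\pi(y) \preceq f(y)$. The sequence $y_0, \pi(y_0), \pi^2(y_0), \ldots$ enters a cycle. We claim that the cycle contains a raised node. This is clear if it contains $y_0$. Otherwise there are $y$ off the cycle and $y'$ on it with $\pi(y) = \pi(y')$. If $y'$ were not raised, we would have $f(y') \preceq f(y)$ and so $y' = y$. This proves the claim. Now let $x$ be a raised node on the cycle, and let $k$ be the length of the cycle. Then $x = \pi^k(x) \preceq f^k(x)$, and the inequality is strict because $x$ is raised.
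\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type3}]
Let $S$ be a low copy of $T$ and let $f$ be a nontrivial self-embedding of $S$. Take $x$ and $k$ from Lemma \ref{lem:iterate}. The nodes $f^{kn}(x)$ determine a path, and this path is not isolated. So there are an infinite node $v \succ x$ and a power $h$ of $f^k$ such that $v$ is incomparable with $h(x)$.

For each $n$, the nodes $h^n(v)$ and $h^{n+1}(x)$ are incomparable infinite nodes above $h^n(x)$. The height of their meet is an element of $Z$ which is at least $\hgt(h^n(x))$ and less than $\hgt(h^{n+1}(x))$. So the $f$-computable function $p(n) = h^{n+1}(x)$ satisfies
\[
\hgt(p(n)) > z_n \geq r(n) \quad \text{for all } n.
\]

Let $H(m)$ be the greatest height of a node of $S$ which, as a number, is at most $m$ (and $0$ if there is none). The function $H$ is nondecreasing. It is computable from the jump of $S$, and hence from $K$. So $H \circ c$ is computable from $K$, and for almost all $n$,
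\[
H(c(n)) < r(n) < \hgt(p(n)) \leq H(p(n)).
\]
It follows that $p$ dominates $c$, and so $K \leq_T f$. But then $f$ computes $H \circ p$, which dominates $r$. Therefore $0'' \leq_T (H \circ p) \oplus K \leq_T f$.
\end{proof}

Theorems \ref{thm:type1}, \ref{thm:type2} and \ref{thm:type3}, together with the upper bounds in Theorem \ref{thm:known}, give Theorem \ref{thm:main}.

\end{document}
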